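\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title[Stability of restricted Lazarsfeld--Mukai bundles]{A sharp stability criterion for restricted Lazarsfeld--Mukai bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C$ be a smooth curve of genus $g\geq 2$ on a complex projective $K3$ surface $S$. Let $\ell=(A,V)$ be a base point free linear series on $C$ of degree $d$ and dimension $r\geq 1$, not necessarily complete. Its \emph{Lazarsfeld--Mukai bundle} $E_\ell$ is determined by the exact sequence
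\begin{equation}\label{def}
0\longrightarrow E_\ell^\vee\longrightarrow V\otimes\OO_S\longrightarrow A\longrightarrow 0.
\end{equation}
It has rank $r+1$ and Chern classes $c_1=[C]$, $c_2=d$. If $Q_\ell$ denotes the dual of the kernel of $V\otimes \OO_C\to A$, then the restriction of $E_\ell$ to $C$ is an extension
\begin{equation}\label{ext}
0\longrightarrow Q_\ell\longrightarrow E_\ell|_C\longrightarrow K_C\otimes A^\vee\longrightarrow 0.
\end{equation}
Since $Q_\ell$ has slope $d/r$, the bundle $E_\ell|_C$ can be stable only if
\begin{equation}\label{crit}
d<\frac{r(2g-2)}{r+1}.
\end{equation}
This paper is about the converse.

The bundles $E_\ell$ go back to Lazarsfeld \cite{L} and Mukai \cite{M}. Their restrictions have unusually many sections, so their stability matters in higher rank Brill--Noether theory, notably for Mercat's conjecture, see \cite{FO}, \cite{FeL}. For $\Pic(S)=\mathbb Z\cdot C$, stability results were obtained in rank two by Voisin \cite{V} and in rank three by Farkas and Ortega \cite{FO}. Aprodu, Farkas and Ortega \cite{AFO} proved stability for complete series with $r=3$ and $d\leq g-2$ on a general curve in $|C|$, and expressed the expectation that it persists in higher rank. Feyzbakhsh \cite{Fe} treated all ranks for $d\leq g-1$ by wall-crossing, assuming that $C^2$ divides the degree of every curve on $S$. More precisely, for $r\geq 2$ her restriction theorem \cite[Theorem 1.1]{Fe} gives the stability of $E_\ell|_C$ when
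\[
d<(g-1)\Bigl(1+\frac{r-1}{r^2(r+1)}\Bigr).
\]
This is the best earlier bound known to us. As $r$ grows it tends to $g-1$, whereas the bound in \eqref{crit} tends to $2g-2$.

We settle the question for all $g$, $r$ and $d$ under the following hypothesis:
\begin{equation}\tag{$\star$}
\text{no class $D\in\Pic(S)$ satisfies $D^2\geq 0$ and $0<D\cdot C<2g-2$.}
\end{equation}
It holds when $\Pic(S)=\mathbb Z\cdot C$, and also under the assumption of \cite{Fe}. Unlike these two conditions, it excludes only finitely many Noether--Lefschetz divisors from the moduli space of primitively polarized $K3$ surfaces.

\begin{thm}\label{main}
Assume $(\star)$ and let $\ell=(A,V)$ be a base point free $g^r_d$ on $C$. Suppose that either
\begin{enumerate}
\item[(i)] $d\leq g+r$, which is the case for every complete series, or
\item[(ii)] $d>g+r$, and $A\in\Pic^d(C)$ and $V\subset H^0(C,A)$ are general.
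\end{enumerate}
Then $E_\ell|_C$ is stable if and only if \eqref{crit} holds. It is strictly semistable if and only if the two sides of \eqref{crit} are equal.
\end{thm}

No generality is required of $C$ in its linear system, nor of $\ell$ in case (i). For complete series the expectation of \cite{AFO} therefore holds with very few exceptions.

\begin{cor}\label{complete}
Assume $(\star)$ and let $\ell$ be a complete base point free $g^r_d$ with $r\geq 2$. If $h^1(C,A)\geq 2$, then $E_\ell|_C$ is stable. If $g\geq 11$, then $E_\ell|_C$ is stable if and only if $d\leq 2g-5$.
\end{cor}

Behind Theorem \ref{main} lies a Brill--Noether theorem for subbundles. For $m=0$ it reduces to Lazarsfeld's inequality $\rho(g,r,d)\geq 0$.

\begin{thm}\label{bn}
Assume $(\star)$ and let $\ell$ be any base point free $g^r_d$ on $C$. Every subbundle $M\subset E_\ell|_C$ of rank $m\leq r$ satisfies
\[
\rho\bigl(g,\,r-m,\,d-\deg M\bigr)\geq 0.
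\]
For all $d\geq g+r$ and $1\leq m\leq r$, the largest degree allowed by this inequality occurs for a suitable $\ell$.
\end{thm}

The same argument gives the optimal restriction theorem for stable bundles of determinant $\OO_S(C)$.

\begin{thm}\label{restr}
Let $\Pic(S)=\mathbb Z\cdot C$ and let $E$ be a slope stable vector bundle on $S$ of rank $r+1\geq 2$, with $c_1(E)=[C]$ and $c_2(E)=d$. If
\begin{equation}\label{opt}
d<\min\Bigl\{\frac{r(2g-2)}{r+1},\ \ g+r-1-\Bigl\lfloor\frac gr\Bigr\rfloor+\frac{2g-2}{r+1}\Bigr\},
\end{equation}
then the restriction of $E$ to every curve in $|C|$ is stable. Conversely, if $\rho(g,r,d)\geq 0$ and \eqref{opt} fails, then some stable Lazarsfeld--Mukai bundle with these invariants is not stable on the smooth curve from which it is constructed.
\end{thm}

Take for instance $g=20$ and $r=3$. The case $d=18$ is covered by \cite{AFO}, and $d\leq 20$ by \cite{Fe}. We find that $E_\ell|_C$ is stable for all $\ell$ exactly when $d\leq 25$, and for general $\ell$ exactly when $d\leq 28$. In particular, the generality assumption in Theorem \ref{main}(ii) cannot be dropped.

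\medskip

In the last part of the paper we make no assumption on $\Pic(S)$. A second obstruction to stability then appears: the sequence \eqref{ext} splits if the map $C\to\PP^r$ extends to $S$. For series with small Brill--Noether number on a Brill--Noether general curve, there is no other obstruction.

\begin{thm}\label{dich}
Let $C$ be a Brill--Noether general curve on an arbitrary $K3$ surface $S$, and let $\ell$ be a complete base point free $g^r_d$. Put $s=h^1(C,A)$ and $\rho=\rho(g,r,d)$, and assume that
\begin{equation}\label{small}
\rho<\min\{s,\,(r-1)(s-2)\}\ \text{ if } r\geq 2,\qquad \rho<s-3\ \text{ if } r=1.
\end{equation}
Then $E_\ell|_C$ is stable if and only if the map $C\to \PP^r$ given by $\ell$ does not extend to a morphism $S\to\PP^r$.
\end{thm}

Condition \eqref{small} holds whenever $g\geq 15$ and $d\leq g-1$ is the least degree of a $g^r_d$ on $C$. By \cite{Sh}, the hypothesis on $C$ is equivalent to the Brill--Noether generality of $(S,\OO_S(C))$ in the sense of Mukai. For $\rho=0$, the extension \eqref{ext} and the role of line bundles coming from $S$ are studied in \cite{BKM}. Starting from Theorem \ref{dich}, we recover the criterion \eqref{crit} on every $K3$ surface, provided that the genus is large compared with the rank.

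\begin{thm}\label{petri}
Let $C$ be a Petri general curve on an arbitrary $K3$ surface. Assume that $\rho(g,r,d)>0$ and let $\ell\in G^r_d(C)$ be general.
\begin{enumerate}
\item[(i)] If $g>2(r+1)^3$, then $E_\ell|_C$ is stable if and only if \eqref{crit} holds.
\item[(ii)] If $g>\max\{18,(r+1)(r+2)\}$, then $E_\ell|_C$ is stable for $d<\frac{r(2g-2)}{r+1}-(r-1)(r+2)$.
\end{enumerate}
\end{thm}

We have not been able to remove the genus bound in (i), and we do not know whether it is needed.

The proof of Theorem \ref{bn} filters an elementary modification of $E_\ell$. This is the method of the restriction theorems of Bogomolov \cite[Section 7.3]{HL} and Langer \cite{La}, which is also used in \cite{AFO}. We apply Mukai's inequality to every stable factor, as is done for Lazarsfeld--Mukai bundles themselves in \cite{LC}. The new point is that these inequalities can be summed without loss. Theorems \ref{main}(ii) and \ref{petri} are proved by attaching rational tails to $C$; degenerations with rational components were applied to kernel bundles in \cite{FL}. The stability of $Q_\ell$ itself is the subject of Butler's conjecture, see \cite{BBN}, \cite{FL} and, for curves on $K3$ surfaces, \cite{FNO}. We do not use these results, and we claim no novelty for what our bounds say about $Q_\ell$.

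\section{Subbundles of restricted Lazarsfeld--Mukai bundles}

Throughout the paper we write
\[
n=r+1,\qquad s=g-d+r,\qquad \rho=\rho(g,r,d)=g-ns,\qquad \lambda=\frac{2g-2}{n}.
\]
Thus $\lambda$ is the slope of $E_\ell|_C$, and \eqref{crit} reads $d<r\lambda$. The function
\[
\delta(x)=x+\frac{gx}{x+1}\qquad (x\geq 0)
\]
is increasing, concave and subadditive. We have $\rho(g,j,e)\geq 0$ if and only if $e\geq\delta(j)$. The curve $C$ is called \emph{Brill--Noether general} if every line bundle with $j+1$ independent sections has degree at least $\delta(j)$. We shall often use the identity
\begin{equation}\label{slack}
d-\delta(r-m)=\frac{md}{r}-\frac{r-m}{r}\Bigl(s+\frac{g(m-1)}{r-m+1}\Bigr),\qquad 1\leq m\leq r.
\end{equation}
The degree of a sheaf on $S$ means $c_1\cdot C$; note that $C$ is nef and big. The dual of \eqref{def} is the sequence
\begin{equation}\label{dual}
0\longrightarrow V^\vee\otimes\OO_S\longrightarrow E_\ell\longrightarrow K_C\otimes A^\vee\longrightarrow 0.
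\end{equation}

\subsection{The Brill--Noether inequality}

\begin{lem}\label{quot}
If $(\star)$ holds, every non-zero torsion free quotient $P$ of $E_\ell$ has degree at least $2g-2$. In particular, $E_\ell$ is slope stable.
\end{lem}

\begin{proof}
By \eqref{dual}, the line bundle $\det P$ is globally generated outside the union of $C$ and a finite set. As $C$ is nef, the class $D=c_1(P)$ is nef, so $D^2\geq 0$. If $D\cdot C=0$, then $D=0$ by the Hodge index theorem. A generically bijective map $\OO_S^{\oplus \rk P}\to P^{\vee\vee}$ is then an isomorphism, which contradicts $H^0(S,E_\ell^\vee)=0$. Hence $D\cdot C>0$, and $(\star)$ applies.
\end{proof}

For a torsion free sheaf $M$ of rank $m$ on an integral curve in $|C|$, the degree is defined by $\chi(M)=\deg M+m(1-g)$.

\begin{prop}\label{key}
Assume $(\star)$. Let $E$ be a vector bundle on $S$ of rank $r+1$, with $c_1(E)=[C]$ and $c_2(E)=d$, all of whose non-zero torsion free quotients have degree at least $2g-2$. If $C'\in|C|$ is integral and $M\subset E|_{C'}$ is a subsheaf of rank $m\leq r$, then
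\[
\deg M\leq d-\delta(r-m).
\]
\end{prop}

\begin{proof}
Put $j=r-m$.

\smallskip
\emph{Step 1. The elementary modification.} Let $G\subset E(C)$ be the preimage of $M(C)\subset E(C)|_{C'}$, so that
\[
0\longrightarrow E\longrightarrow G\longrightarrow M(C)\longrightarrow 0.
\]
By Riemann--Roch $\chi(E)=n+s$. Therefore
\[
\rk G=n,\qquad c_1(G)=(m+1)[C],\qquad \chi(G)=n+s+\deg M+m(g-1).
\]
Choosing repeatedly a saturated subsheaf of maximal slope and minimal rank, we filter $G$ with torsion free slope stable quotients $P_1,\dots,P_p$ of non-increasing slopes. Set
\[
n_i=\rk P_i,\quad D_i=c_1(P_i),\quad s_i=\chi(P_i)-n_i,\quad a_i=\frac{D_i\cdot C}{2g-2},\quad b_i=n_i-a_i.
\]
Then $\sum a_i=m+1$, $\sum b_i=j$ and $\sum s_i=s+\deg M+m(g-1)$.

The image of $E$ in $P_p$ has full rank, so $a_p\geq 1$ by hypothesis. Hence all $a_i$ are positive. The hypothesis also shows that subsheaves of $E$ of rank less than $n$ have degree at most $0$. If $p>1$, this applies to $P_1(-C)\subset E$ and gives $b_1\geq 0$. If $p=1$, then $b_1=j\geq 0$. By the ordering of the slopes all $b_i$ are non-negative, and so $0\leq b_i\leq j$.

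\smallskip
\emph{Step 2. An estimate for each factor.} We claim that
\begin{equation}\label{factor}
a_i-\frac{s_i}{g}\geq\frac{b_i}{j+1}\qquad\text{for all } i.
\end{equation}
The stable sheaf $P_i$ is simple. By Serre duality $\chi(P_i,P_i)=2n_is_i-D_i^2\leq 2$, which is Mukai's inequality.

If $a_i\geq 1$, the Hodge index theorem yields $n_is_i\leq a_i^2(g-1)+1\leq a_i^2g$. Therefore
\[
a_i-\frac{s_i}{g}\geq a_i-\frac{a_i^2}{n_i}=\frac{a_ib_i}{a_i+b_i}\geq\frac{b_i}{1+b_i}\geq\frac{b_i}{j+1}.
\]
If $a_i<1$, then $D_i^2\leq -2$ by $(\star)$, so $s_i\leq 0$. The ordering of the slopes gives $b_i/a_i\leq b_p/a_p\leq j$, and \eqref{factor} follows again.

Adding the inequalities \eqref{factor}, we get
\[
s+\deg M+m(g-1)\leq g(m+1)-\frac{gj}{j+1}.
\]
Since $g+m-s=d-j$, this says that $\deg M\leq d-\delta(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bn}]
The inequality follows from Lemma \ref{quot} and Proposition \ref{key}. Its case $m=0$ shows that $C$ is Brill--Noether general.

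Now let $d\geq g+r$. A general $g^r_d$ is base point free, and for $m=r$ the bound is attained by $Q_\ell$. Suppose that $j=r-m\geq 1$, and choose $B\in W^j_b(C)$ with $b=\lceil\delta(j)\rceil$. As $b$ is minimal, $B$ is globally generated and $h^0(B)=j+1$. Let $Z$ be a general effective divisor of degree $d-b$, and put $A=B(Z)$. We have $d-b\geq h^1(B)+m$, so $A(-p)$ is non-special for every $p\in Z$. Hence some section of $A$ vanishes nowhere on $Z$. Since $h^0(A)\geq r+1$, there is an $(r+1)$-dimensional space $V\subset H^0(A)$ containing this section and $H^0(B)$. The series $\ell=(A,V)$ is base point free. The inclusion $H^0(B)\subset V$ induces a surjection $Q_\ell\to Q_{|B|}$, whose kernel has rank $m$ and degree $d-b$.
\end{proof}

\subsection{Complete linear series}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(i)}]
Here $s\geq 0$. By Theorem \ref{bn} and \eqref{slack}, every proper subbundle of $E_\ell|_C$ has slope at most $d/r$. This value is attained by $Q_\ell$, and comparing it with $\lambda$ gives both assertions.
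\end{proof}

The same argument shows that if $r\lambda<d\leq g+r$, then \eqref{ext} is the Harder--Narasimhan filtration of $E_\ell|_C$.

\begin{proof}[Proof of Corollary \ref{complete}]
We have $s=h^1(C,A)$ and $n\geq 3$. Put $b=2g-2-d=g-1-n+s$. Then \eqref{crit} is equivalent to
\[
(n-2)(b-2)>4-2s.
\]
From $g\geq ns$ we get $b\geq (n+1)(s-1)$. If $s\geq 2$, then $b\geq 4$ and the inequality holds. Let $s\leq 1$. The inequality fails for $b\leq 2$. For $b\geq 3$ its left side is at least $n+b-5=g-6+s$, which exceeds $4$ when $g\geq 11$.
\end{proof}

\subsection{The optimal restriction theorem}

\begin{proof}[Proof of Theorem \ref{restr}]
Every curve $C'\in|C|$ is integral. A non-zero torsion free quotient of $E$ has positive degree, hence degree at least $2g-2$. By Proposition \ref{key}, a subsheaf $M\subset E|_{C'}$ of rank $m\leq r$ satisfies
\[
\deg M-m\lambda\leq h(m):=m-s+\Bigl\lfloor\frac{g}{n-m}\Bigr\rfloor-m\lambda .
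\]
Condition \eqref{opt} says that $h(r)<0$ and $h(1)<0$. We have to deduce that $h(m)<0$ for $1\leq m\leq r$.

If $s\geq 0$, then \eqref{slack} gives $h(m)\leq mh(r)/r$, which suffices. Let $s\leq -1$; we may assume that $r\geq 3$. Then $g+r<d<2g-2$, so $c=\lfloor g/r\rfloor\geq 1$ and
\[
\frac{g}{r-1}\leq \frac{cr+r-1}{r-1}\leq 2c+1.
\]
Let $\tilde h\geq h$ be the convex function obtained by omitting the integer part. We have $\tilde h(2)\leq 2h(1)+s+1<0$ and $\tilde h(r)=h(r)<0$. Thus $\tilde h$ is negative on $[2,r]$, as required.

Conversely, suppose that \eqref{opt} fails. If $d\geq g+r$, the last assertion of Theorem \ref{bn}, with $m=1$ or $m=r$, provides the required series. If $d<g+r$, then $h(1)\leq h(r)/r$ forces $h(r)\geq 0$, so any base point free $g^r_d$ will do. Such a series exists on a general member of $|C|$. Indeed, that curve is Petri general by \cite{L}, so the series with a base point form a subset of dimension at most $\rho-r$ in the $\rho$-dimensional variety $G^r_d$. In both cases $E_\ell$ is stable by Lemma \ref{quot}.
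\end{proof}

\section{Stability for general linear series}

For a vector bundle $N$ on a smooth curve, let $e_m(N)$ denote the maximal degree of a subsheaf of rank $m$. It is upper semicontinuous in families.

\subsection{Rational tails}
In this subsection $S$ is arbitrary. Let $f:C\to\PP^r$ be the map given by $\ell$, so that $Q_\ell^\vee=f^*\Omega_{\PP^r}(1)$. The codifferential of $f$ gives a map $\gamma_\ell:Q_\ell^\vee\to K_C\otimes A$. With a suitable choice of sign it is $\sum h_i\otimes v_i\mapsto\sum dh_i\otimes v_i$, where $v_i\in V$ and the $h_i$ are local functions. The link between this Gaussian map and \eqref{ext} is due to Voisin \cite{V} for pencils.

\begin{lem}\label{gauss}
The bundle $E_\ell^\vee|_C$, with its projection to $Q_\ell^\vee$, is the fibre product of $\gamma_\ell$ and the surjection $\Omega_S|_C\otimes A\to K_C\otimes A$. In particular, \eqref{ext} splits if $f$ extends to a morphism $S\to\PP^r$.
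\end{lem}

\begin{proof}
A local section of $E_\ell^\vee$ is a sum $\sum h_i\otimes v_i$ with $h_i\in\OO_S$ and $\sum h_i|_C\,v_i=0$. Send it to $\sum dh_i|_C\otimes v_i\in\Omega_S|_C\otimes A$. By the Leibniz rule this map is $\OO_S$-linear. It therefore induces a map $E_\ell^\vee|_C\to\Omega_S|_C\otimes A$, which lifts $\gamma_\ell$. If $x$ is a local equation of $C$, then $x\otimes v$ goes to $dx\otimes v$. Hence the kernel $A\otimes K_C^\vee$ of $E_\ell^\vee|_C\to Q_\ell^\vee$ maps isomorphically onto the kernel of $\Omega_S|_C\otimes A\to K_C\otimes A$. This proves the first assertion. The codifferential of an extension of $f$ lifts $\gamma_\ell$ to $\Omega_S|_C\otimes A$, which gives the second.
\end{proof}

\begin{prop}\label{tails}
Let $\ell_0=(A_0,V_0)$ be a base point free $g^r_{d_0}$ whose Petri map $V_0\otimes H^0(K_C\otimes A_0^\vee)\to H^0(K_C)$ is injective. Let $D=p_1+\dots+p_c$ be a reduced divisor on $C$, with $c\geq 1$, and put
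\[
E^D=\Ker\bigl\{E_{\ell_0}|_C\to (K_C\otimes A_0^\vee)|_D\bigr\}.
\]
For every $d>d_0+(c-1)r$ there is a base point free series $\ell=(A,V)$ of type $g^r_d$ such that $h^1(A)\leq h^1(A_0)$ and
\[
e_m(E_\ell|_C)\leq e_m(E^D)+\frac{m(d-d_0)}{r}+\frac{m(r-m)}{r}\qquad\text{for } 1\leq m\leq r.
\]
\end{prop}

\begin{proof}
\emph{Step 1. A family of maps.} Put $t_i=r$ for $i<c$ and $t_c=d-d_0-(c-1)r\geq 1$. Write $t_i=q_ir+u_i$ with $0\leq u_i<r$. On $R_i=\PP^1$ the bundle
\[
Q_i=\OO(q_i+1)^{\oplus u_i}\oplus\OO(q_i)^{\oplus (r-u_i)}
\]
is generated by $r+1$ sections. It is therefore the pull-back of $T_{\PP^r}(-1)$ under a map $R_i\to\PP^r$ of degree $t_i$. Attach $R_i$ to $C$ at $p_i$ to form a nodal curve $X_0$. After projective transformations, these maps glue with the map $f_0$ given by $\ell_0$ to a morphism $\varphi_0:X_0\to\PP^r$.

By the Euler sequence, $H^1(C,f_0^*T_{\PP^r})$ is dual to the kernel of the Petri map, so it vanishes. The bundle $\varphi_0^*T_{\PP^r}$ is globally generated on each tail, and hence $H^1(X_0,\varphi_0^*T_{\PP^r})=0$.

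Let $(T,0)$ be a smooth pointed curve and $X$ the blow-up of $C\times T$ at the points $(p_i,0)$. Its central fibre is $X_0$. The relative scheme of morphisms to $\PP^r$ is smooth over $T$ at $\varphi_0$, see \cite[Theorem II.1.7]{K}. Replacing $T$ by an \'etale neighbourhood of $0$, we may extend $\varphi_0$ to $\varphi:X\to\PP^r$. Put $\cA=\varphi^*\OO(1)$. On a general fibre $X_\tau=C$ the map $\varphi$ is non-degenerate and defines a base point free series $\ell=(A,V)$ of type $g^r_d$. Moreover $h^1(A)\leq h^1(X_0,\cA)=h^1(A_0)$.

\smallskip
\emph{Step 2. A family of bundles.} Let $\pi:X\to C$ be the projection and $R=\sum R_i$, so that $\omega_{X/T}=\pi^*K_C(R)$. Define the vector bundle $\cE^\vee$ on $X$ as the fibre product of
\[
\varphi^*\Omega_{\PP^r}(1)\longrightarrow\pi^*K_C\otimes\cA(R)\longleftarrow\pi^*(\Omega_S|_C)\otimes\cA(R),
\]
where the first map is the relative codifferential. There is an exact sequence
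\[
0\longrightarrow\varphi^*T_{\PP^r}(-1)\longrightarrow\cE\longrightarrow\pi^*K_C\otimes\cA^\vee(-R)\longrightarrow 0.
\]
By Lemma \ref{gauss}, $\cE|_{X_\tau}=E_\ell|_C$. On the component $C$ of $X_0$, the relative codifferential is $\gamma_{\ell_0}$ followed by the inclusion $K_C\otimes A_0\subset K_C\otimes A_0(D)$. The same lemma thus gives $\cE|_C=E^D$. On $R_i$ the quotient line bundle has degree $1-t_i\leq 0$, so $\cE|_{R_i}=Q_i\oplus\OO(1-t_i)$. Consequently
\[
e_m(\cE|_{R_i})=q_im+\min\{u_i,m\}.
\]
This equals $mt_i/r$ for $i<c$, and it is at most $mt_c/r+m(r-m)/r$ for $i=c$.

\smallskip
\emph{Step 3. Specialization.} Let $e=e_m(\cE|_{X_\tau})$ for general $\tau$. Taking a limit in the relative Quot scheme, we obtain a subsheaf $M_0\subset\cE|_{X_0}$ of rank $m$ on each component, with $\chi(M_0)=e+m(1-g)$. Let $M_C\subset\cE|_C$ and $M_i\subset\cE|_{R_i}$ be the subbundles that agree with it generically. Then $M_0$ lies in the kernel of the difference map $M_C\oplus\bigoplus M_i\to\bigoplus\cE|_{p_i}$, whose image has length at least $cm$. Comparing Euler characteristics gives $e\leq\deg M_C+\sum\deg M_i$, and Step 2 finishes the proof.
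\end{proof}

\subsection{Incomplete linear series}
The error term in Proposition \ref{tails} can be absorbed by starting from a special series. Indeed, \eqref{slack} shows that
\begin{equation}\label{gain}
d_0-\delta(r-m)\leq\frac{md_0}{r}-\frac{m(r-m)}{r}\qquad\text{if } d_0<g+r \text{ and } 1\leq m\leq r\leq g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(ii)}]
If $d>r\lambda$, then $Q_\ell$ destabilizes $E_\ell|_C$. So let $g+r<d\leq r\lambda$, which forces $r<g-2$. The curve $C$ is Brill--Noether general of genus at least $4$, hence not hyperelliptic. Let $Z$ be a general effective divisor of degree $g-1-r$. By the general position theorem, $A_0=K_C(-Z)$ defines a complete base point free series $\ell_0$ of dimension $r$ and degree $d_0=g+r-1$. Its Petri map is injective because $h^1(A_0)=1$.

Apply Proposition \ref{tails} with $c=1$, and bound $e_m(E^D)\leq e_m(E_{\ell_0}|_C)$ by Theorem \ref{bn} and \eqref{gain}. We obtain a base point free series $\ell\in G^r_d(C)$ with $h^1(A)\leq 1$ and
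\begin{equation}\label{strong}
e_m(E_\ell|_C)\leq\frac{md}{r}\qquad\text{for } 1\leq m\leq r.
\end{equation}
The series with $h^1(A)=1$ depend on at most $(2g-2-d)+n(1-s)=\rho+s-1<\rho$ parameters. Every component of $G^r_d(C)$ has dimension at least $\rho$, so $\ell$ lies in the closure of the irreducible family of non-special series. By semicontinuity \eqref{strong} holds for a general member of that family, and we conclude as in case (i).
\end{proof}

\section{Restricted Lazarsfeld--Mukai bundles on arbitrary $K3$ surfaces}

From now on $S$ is arbitrary and $C$ is Brill--Noether general. Let $N$ be a vector bundle on $C$ and $U\subset H^0(N)$ a subspace. The \emph{excess} of a subbundle $N'\subset N$ is
\[
\epsilon(N')=\dim\bigl(U\cap H^0(N')\bigr)-\rk N'.
\]
The next lemma iterates an argument of Paranjape and Ramanan \cite{PaR}.

\begin{lem}\label{pr}
Suppose that $U$ generates $N\neq 0$ and that $H^0(N^\vee)=0$. Then $\epsilon(N)>0$. Every subbundle $N_1$ that is minimal among those of positive excess begins a filtration by subbundles $0=N_0\subset N_1\subset\dots\subset N_p=N$ such that
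\[
k_i:=\rk(N_i/N_{i-1})\geq 1,\quad t_i:=\epsilon(N_i)-\epsilon(N_{i-1})\geq 1,\quad \deg(N_i/N_{i-1})\geq\delta(k_it_i).
\]
In particular, $\deg N_i\geq\delta(\rk N_i)$ for all $i$.
\end{lem}

\begin{proof}
As $N$ is not trivial, $\epsilon(N)>0$. Put $U_1=U\cap H^0(N_1)$. By minimality, any $k_1$ independent elements of $U_1$ generate $N_1$ generically. So the kernel of $\bigwedge^{k_1}U_1\to H^0(\det N_1)$ meets the cone of decomposable vectors only at the origin. That cone has dimension $k_1t_1+1$, whence $h^0(\det N_1)\geq k_1t_1+1$ and $\deg N_1\geq\delta(k_1t_1)$. Now continue with $N/N_1$ and $U/U_1$. The last assertion follows from the subadditivity of $\delta$.
\end{proof}

\subsection{Linear series with small Brill--Noether number}
Let $\ell$ be as in Theorem \ref{dich}, and write $E=E_\ell$, $Q=Q_\ell$ and $B=K_C\otimes A^\vee$. Condition \eqref{small} implies that
\[
s\geq 3\qquad\text{and}\qquad g<(n+1)s.
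\]
A base point $p$ of $B$ would give $h^0(A(p))\,h^1(A(p))=(n+1)s>g$, so $B$ is globally generated. By \eqref{dual}, the space $W=H^0(S,E)$ is an extension of $H^0(B)$ by $V^\vee$. It has dimension $n+s$, generates $E$, and injects into $H^0(E|_C)$. By \eqref{ext}, $H^0(E^\vee|_C)=0$.

We first decide when \eqref{ext} splits. For pencils this is done in \cite[Theorem 1.1]{AFO}.

\begin{prop}\label{split}
The sequence \eqref{ext} splits if and only if the map $C\to\PP^r$ extends to a morphism $S\to\PP^r$.
\end{prop}

\begin{proof}
One direction is contained in Lemma \ref{gauss}. For the other, we first check that $h^0(Q)=n$. Apply Lemma \ref{pr} to $Q$ and $H^0(Q)$. Since $\delta(k)\geq k+g/2$ for $k\geq 1$, while $d<g+r$, the filtration has only one step. If $h^0(Q)>n$, it follows that $g+r-s\geq\delta(2r)$. This gives $g>(2r+1)s\geq(n+1)s$, which is false. So $h^0(Q)=n$ and $W=H^0(E|_C)$.

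Suppose that $E|_C=Q\oplus B$, and let $U\subset W$ correspond to $H^0(B)$. We claim that $u\wedge u'=0$ for all $u,u'\in U$. This section of $\bigwedge^2E$ vanishes along $C$, so it comes from a section of $(\bigwedge^2E)(-C)=\bigwedge^{r-1}E^\vee$. For $r\geq 2$ the latter bundle embeds in $E^\vee\otimes V^{\otimes(r-2)}$ and has no sections. For $r=1$, the elements of $U$ are sections of $\Ker\{E\to Q\}$, a rank two bundle with trivial determinant. If $u\wedge u'\neq 0$, this bundle is trivial, contrary to $\dim U\geq 3$. The claim follows.

Thus $U$ spans a subsheaf of rank one, whose saturation is a line bundle $N\subset E$. The map $N\to B$ is surjective, so $N|_C=B$. Its kernel $N(-C)$ is a saturated subsheaf of $V^\vee\otimes\OO_S$. With $L=N^\vee(C)$, we obtain a map $V\to H^0(S,L)$ whose image has no fixed component. On $C$, the inclusion $N(-C)\subset V^\vee\otimes\OO_S$ restricts to a non-zero map from $A^\vee$ to $\Ker\{V^\vee\otimes\OO_C\to E|_C\}=A^\vee$. Hence the composition $V\to H^0(S,L)\to H^0(C,A)$ is the identity, up to a non-zero scalar. The second map is injective because $H^0(S,N^\vee)=0$, so $V=H^0(S,L)$. A complete linear system without fixed components on a $K3$ surface is base point free \cite[Corollary 3.2]{SD}. Therefore $|L|$ gives the required extension.
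\end{proof}

The next argument takes place entirely on $C$. In rank three and minimal degree, the stability of non-split extensions of this kind was studied in \cite{FO}.

\begin{prop}\label{bound}
If \eqref{ext} does not split, then $e_m(E|_C)\leq m(s+1)+\rho$ for $1\leq m\leq r$.
\end{prop}

\begin{proof}
\emph{Step 1. Every proper subbundle of $E|_C$ of positive excess with respect to $W$ has rank $r$ and excess $1$.}

It suffices to prove this for a minimal such subbundle $N_1$. Lemma \ref{pr} gives a filtration of $E|_C$ with $p\geq 2$, $\sum k_i=n$ and $\sum t_i=s$. Put $x_i=k_it_i$. The inequality $\sum\delta(x_i)\leq 2g-2$ reads
\begin{equation}\label{ade}
2+\sum x_i\leq g\Bigl(2-p+\sum\frac{1}{x_i+1}\Bigr).
\end{equation}
This excludes $p\geq 4$. For $p=3$ it leaves, up to order, the triples $(1,2,x)$ with $2\leq x\leq 4$, and $(1,1,x)$. The same list occurs on the surface in \cite{Sh}.

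For $(1,2,x)$, inequality \eqref{ade} gives $g\geq 42$. But $n+s\leq\sum(x_i+1)\leq 10$, so $g<(n+1)s\leq 30$. For $(1,1,x)$ we have $x=(n-2)(s-2)\geq 1$, and \eqref{ade} gives $g\geq(x+1)(x+4)$. But $ns\leq 3x+6$ and $\rho<x$, so $g\leq 4x+5$. Both cases are impossible.

Hence $p=2$. Now \eqref{ade} becomes $(x_1+1)(x_2+1)\leq g$, that is,
\[
(k_1t_2-1)(k_2t_1-1)\leq\rho.
\]
Suppose that both factors are positive. If $r=1$, their product is $(t_1-1)(t_2-1)\geq s-3$. If $r\geq 2$, put $\alpha_i=k_i-1$ and $\beta_i=t_i-1$. Then $\alpha_1+\beta_2\geq 1$ and $\alpha_2+\beta_1\geq 1$, so the product is
\[
(\alpha_1\beta_2+\alpha_1+\beta_2)(\alpha_2\beta_1+\alpha_2+\beta_1)\geq(\alpha_1+\alpha_2)(\beta_1+\beta_2)=(r-1)(s-2).
\]
Either way \eqref{small} is violated. So $k_1=t_2=1$ or $k_2=t_1=1$, and the second alternative is our assertion.

In the first alternative, $N_1$ is a line bundle with $s$ independent sections from $W$. It is not contained in $Q$, because $W\cap H^0(Q)=V^\vee$ and three independent elements of $V^\vee$ span a subsheaf of $Q$ of rank at least two. So $N_1\to B$ is injective, and thus surjective on global sections. As $B$ is globally generated, this map is an isomorphism. Then \eqref{ext} splits, a contradiction.

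\smallskip
\emph{Step 2. The degree bound.} Let $M\subset E|_C$ be a subbundle of rank $m$, with quotient $N$ of rank $k=n-m$. Apply Lemma \ref{pr} to $N$ and the image of $W$. We obtain a new filtration, with
\[
\deg N\geq\lceil\delta(k_pt_p)\rceil+\delta(k-k_p).
\]
The kernel of $E|_C\to N/N_{p-1}$ has excess $s-t_p$. By Step 1, either $(k_p,t_p)=(1,s-1)$ or $t_p\geq s$. We have $\delta(s-1)=2g-2-d-\rho/s$, and so $\delta(s)\geq\lceil\delta(s-1)\rceil=2g-2-d$. Since $x\mapsto\delta(xs)+\delta(k-x)$ is concave on $[1,k]$, in both cases
\[
\deg M\leq\max\bigl\{d-\delta(r-m),\ 2g-2-\delta(ks)\bigr\}.
\]
By \eqref{slack}, the first term is at most $md/r=m(s+1)+m\rho/r$. The second term equals $ms+\rho-2+g/(ks+1)$, and $g<(k+m+1)s\leq(m+2)ks$. So both terms are at most $m(s+1)+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
If the map extends, then $E|_C$ is decomposable. Otherwise, Propositions \ref{split} and \ref{bound} show that every proper subbundle has slope at most $s+1+\rho$. This is smaller than $\lambda=2s+(2\rho-2)/n$: use $\rho<s$ when $\rho\geq 2$, and $s\geq 3$ when $\rho\leq 1$.
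\end{proof}

\subsection{General linear series on Petri curves}
We use the following theorem of Popa and Roth \cite[Section 4]{PoR}. If $N$ is a vector bundle of rank $n$ on a smooth curve, $0<m<n$ and $e\leq e_m(N)$, then the Quot scheme of subsheaves of $N$ of rank $m$ and degree $e$ has dimension at most
\begin{equation}\label{poparoth}
m(n-m)+n\bigl(e_m(N)-e\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{petri}]
Since $C$ is Petri general and $\rho>0$, the variety $G^r_d(C)$ is smooth and irreducible \cite[Chapter V]{ACGH}. It is therefore enough to find one base point free series for which $E_\ell|_C$ is stable. Put
\[
s_0=\Bigl\lfloor\frac{g-1}{n}\Bigr\rfloor,\qquad \rho_0=g-ns_0\in[1,n],\qquad d_0=g+r-s_0=r(s_0+1)+\rho_0.
\]
The assumption $\rho>0$ means that $d\geq d_0$. Either of the two genus bounds gives $s_0\geq n+1$, as well as $s_0\geq 6$ if $r\leq 2$. Hence $s_0$ and $\rho_0$ satisfy \eqref{small}.

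As $\Pic(S)$ is countable and $\rho_0>0$, there is a complete base point free series $\ell_0=|A_0|$ of type $g^r_{d_0}$ such that $A_0$ is not the restriction of a line bundle on $S$. Set
\[
\theta_m=\frac{md_0}{r}-\frac{m(r-m)}{r}.
\]
Propositions \ref{split} and \ref{bound} give
\begin{equation}\label{start}
e_m(E_{\ell_0}|_C)\leq m(s_0+1)+\rho_0\leq\theta_m+\frac{(r-m)(n+m)}{r}.
\end{equation}

\smallskip
\emph{Step 1. One tail.} Apply Proposition \ref{tails} with $c=1$, or take $\ell=\ell_0$ if $d=d_0$. By \eqref{start}, a subbundle $M\subset E_\ell|_C$ of rank $m$, where $1\leq m\leq r$, satisfies
\[
\mu(M)\leq\frac dr+\frac{(r-m)(n+m)}{rm}\leq\frac{d+(r-1)(r+2)}{r}.
\]
This proves (ii), and also (i) for $r=1$.

Now let $r\geq 2$ and $g>2n^3$, so that $s_0\geq 2n^2$. Put $c=\lceil 9n^2/8\rceil$. If $d\leq d_0+(c-1)r$, the estimate above already gives stability, because
\[
\frac{d+(r-1)(r+2)}{r}<s_0+\frac{9n^2}{8}+n+2\leq s_0+2n^2\leq 2s_0\leq\lambda.
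\]

\smallskip
\emph{Step 2. Many tails.} Let $d>d_0+(c-1)r$. We claim that $e_m(E^D)\leq\theta_m$ for $1\leq m\leq r$ and a general effective divisor $D$ of degree $c$. Granting this, Proposition \ref{tails} produces a series satisfying \eqref{strong}, and (i) follows.

Consider the Quot scheme $\Sigma$ of subsheaves $M\subset E_{\ell_0}|_C$ of rank $m$ and degree $\lfloor\theta_m\rfloor+1$. We must show that none of them lies in $E^D$. If $\Sigma$ is non-empty, then \eqref{poparoth} and \eqref{start} give
\[
\dim\Sigma<m(n-m)+\frac{n(r-m)(n+m)}{r}\leq(n-m)(n+2m)\leq\frac{9n^2}{8}\leq c.
\]
Lemma \ref{pr}, applied to the quotient bundles of $Q_{\ell_0}$, shows that $e_m(Q_{\ell_0})\leq d_0-\delta(r-m)$. By \eqref{gain} this is at most $\theta_m$. So every $M\in\Sigma$ maps non-trivially to $K_C\otimes A_0^\vee$, and is therefore contained in $E^D$ for only finitely many $D$. Since $D$ moves in a family of dimension $c>\dim\Sigma$, the claim follows.
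\end{proof}

\end{document}
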